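\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of absolute continuity]{A short proof of the Kittle--Kogler
criterion for absolute continuity of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kittle and Kogler proved that a self-similar measure on $\R^d$ is absolutely
continuous once the ratio of its random walk entropy to its Lyapunov exponent is
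large in terms of the splitting rate. We give a short, self-contained proof of
their theorem, valid in all dimensions and for inhomogeneous as well as
contracting on average measures. The variance summation method is replaced by a
recursive inequality for a single monotone function of the scale, built from
$L^1$-norms of wave packets. The proof also removes the quantitative
non-degeneracy hypothesis from the most general form of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Hochman \cite{Hoc14}, \cite{Hoc17}, the dimension of an
exponentially separated self-similar measure has been well understood. It is
harder to decide whether a given self-similar measure has a density. Varj\'u
\cite{Var19} found a sufficient condition for Bernoulli convolutions with
algebraic parameter. Kittle and Kogler \cite{KK24} found one for general
self-similar measures, and with it the first explicit inhomogeneous examples on
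the line and in the plane. The purpose of this paper is to give a short proof of
their criterion.

Let $G=\mathrm{Sim}(\R^d)$. We write $g\in G$ as
$$g(x)=A(g)x+b(g), \qquad A(g)=\rho(g)U(g),$$
with $\rho(g)>0$, $U(g)\in O(d)$ and $b(g)\in\R^d$. Let $\mu$ be a finitely
supported probability measure on $G$, with Lyapunov exponent
$\chi_\mu=\E_{g\sim\mu}[\log\rho(g)]$. It is \textbf{contracting} if $\rho<1$ on
$\supp\mu$, and \textbf{contracting on average} if $\chi_\mu<0$. In either case
exactly one probability measure $\nu$ on $\R^d$ satisfies $\mu*\nu=\nu$, and this
is the self-similar measure of $\mu$. We say that $\mu$ has no common fixed point
if no point is fixed by all of $\supp\mu$.

Two more quantities appear in the criterion. The random walk entropy is
$h_\mu=\lim_n \frac1n H(\mu^{*n})$, where $H$ is the Shannon entropy. The
splitting rate is
$$S_\mu=\limsup_{n\to\infty}-\tfrac1n\log M_n,$$
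where $M_n$ is the least distance between two distinct elements of
$\bigcup_{i\le n}\supp\mu^{*i}$ in the metric
$$d(g,g')=|\log\rho(g)-\log\rho(g')|+\|U(g)-U(g')\|+|b(g)-b(g')|.$$
Let $\mathcal I_k\subset O(d)^k$ be the set of tuples generating a group that
acts irreducibly on $\R^d$.

\begin{theorem}[{\cite[Theorem 1.4]{KK24}}]\label{thm:contracting}
Let $d\ge1$, $k\ge2$, $\eps\in(0,1)$ and let $\mathcal I\subset\mathcal I_k$ be
compact. There is $C=C(d,\eps,\mathcal I)\ge1$ with the following property.
Suppose that $\mu=\sum_{i=1}^kp_i\delta_{g_i}$ is contracting and has no common
fixed point, that $(U(g_1),\dots,U(g_k))\in\mathcal I$, that $p_i\ge\eps$ for all
$i$, and that $S_\mu<\infty$. If
\begin{equation}\label{eq:criterion}
\frac{h_\mu}{|\chi_\mu|}>C\left(\max\left\{1,\log\frac{S_\mu}{h_\mu}\right\}\right)^2,
\end{equation}
then $\nu$ is absolutely continuous.
\end{theorem}

The same argument allows expanding maps.

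\begin{theorem}\label{thm:average}
Theorem~\ref{thm:contracting} remains true if $\mu$ is merely contracting on
average, provided that $\rho(g_i)\in[R^{-1},R]$ for all $i$ and that $C$ may also
depend on $R$.
\end{theorem}

In \cite[Theorem 1.7]{KK24} this is proved under the additional assumption that
$\E|\hat\rho-\rho(g)|/(1-\E\rho(g))<1-\eps$ for some $\hat\rho$ close to $1$.
Both theorems follow from Theorem~\ref{thm:main} below, which contains the most
general result of that paper, \cite[Theorem 2.4]{KK24}.

The original proof uses order $k$ detail, Berry--Esseen estimates in the
Wasserstein metric, the entropy theory on Lie groups from \cite{KK25}, a Taylor
expansion of long products, a theory of decompositions of stopped random walks,
and a Gaussian approximation of $\nu$ to obtain uniform non-degeneracy. None of
these is needed here. Apart from basic Fourier analysis and basic properties of
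Shannon entropy, we use only Hoeffding's inequality and optional stopping.

\subsubsection*{\normalfont\textbf{Discussion of other work}}

The overall plan is that of \cite{Var19}, \cite{Kit21}, \cite{Kit23} and
\cite{KK24}. Separation forces the random walk to have entropy at fine scales,
this entropy smooths $\nu$, and the gains from many ranges of scales add up to a
summable bound. Kittle and Kogler have since simplified their variance summation
method in two special settings: in \cite{KK26a} for the dimension of self-similar
measures on the line, and in \cite{KK26b} for Bernoulli convolutions, under a
stronger hypothesis involving the degree of the parameter. The latter argument is
the closest simplification known to us. It still rests on higher order detail and
a Berry--Esseen estimate, and it uses that Bernoulli convolutions are sums of
independent random variables.

Several of our ingredients are borrowed. Extracting two-point measures from
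entropy is an idea of Varj\'u \cite[Proposition 21]{Var19}. The pair mass of
Definition~\ref{def:pair} is, up to endpoint conventions, the $d$-dimensional form
of the pair capacity of \cite{OAI26}, where it is used to bound entropy on the
line up to a sumset term. Our Lemma~\ref{lem:pairs} is a different bound with a
different proof, which uses random sets of small diameter as in the
$\eps$-entropy of \cite{PRR67}. Linearising the action of a small piece of $G$,
and recovering the entropy of a random similarity from its values at $d+1$ points,
are techniques of Hochman \cite{Hoc14}, \cite{Hoc17}. Lemma~\ref{lem:subspaces}
is a standard argument going back to Furstenberg \cite{Fur63}. Wave packets
\cite{CF78}, Bernstein's inequality and Calder\'on's reproducing formula are
classical, and Lindenstrauss--Varj\'u \cite{LV16} studied self-similar measures
one frequency scale at a time in $L^2$. What we believe to be new is the recursion
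in Proposition~\ref{prop:recursion}, the short proof of Lemma~\ref{lem:pairs}, and
the removal of the non-degeneracy hypothesis.

\section{Main Result and Outline}

We state the general theorem in section~\ref{sec:result} and deduce the theorems
of the introduction from it. A sketch of its proof follows in
section~\ref{sec:outline}.

\subsection{Main Result}\label{sec:result}

Let $\gamma_1,\gamma_2,\dots$ be independent with law $\mu$, and put
$q_n=\gamma_1\cdots\gamma_n$ and $q_0=\mathrm{id}$. The next notion is taken from
\cite[Definition 2.1]{KK24}.

\begin{definition}
Let $c\in(0,1]$ and $T\ge0$, and let $F$ be uniform on $[0,T]\cap\Z$ and
independent of the $\gamma_i$. The measure $\mu$ is \textbf{$(c,T)$-well-mixing}
if $\E[|x\cdot U(q_F)y|^2]\ge c$ for all unit vectors $x,y\in\R^d$.
\end{definition}

\begin{theorem}\label{thm:main}
For each $d\ge1$ there is a constant $C_d\geq 1$ with the following property. Let
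$\mu$ be a finitely supported, contracting on average and $(c,T)$-well-mixing
probability measure on $G$ with no common fixed point. Suppose that
$\rho\in[R^{-1},R]$ on $\supp\mu$ and that $S_\mu<\infty$. If \eqref{eq:criterion}
holds with $C=C_d\,c^{-2}R^{4T+2}$, then $\nu$ is absolutely continuous.
\end{theorem}

In \cite[Theorem 2.4]{KK24} it is assumed in addition that $\mu$ is
$(\alpha_0,\theta,A)$-non-degenerate for some $\alpha_0<1$. This means that for
each proper affine subspace $V$, the points that are within $\theta$ of $V$ or have
norm at least $A$ form a set of $\nu$-measure at most $\alpha_0$. The constant $C$
there depends on $\alpha_0$, $\theta$ and $A$. Such a $\nu$ is not a point mass, so
$\mu$ has no common fixed point and Theorem~\ref{thm:main} applies.

To pass to the theorems of the introduction we need the mixing to be uniform.

\begin{proposition}\label{prop:mixing}
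Let $\mu=\sum_{i=1}^kp_i\delta_{g_i}$, where $p_i\ge\eps$ for all $i$ and
$(U(g_1),\dots,U(g_k))$ lies in a compact set $\mathcal I\subset\mathcal I_k$.
Then $\mu$ is $(c,d-1)$-well-mixing for some $c=c(d,\eps,\mathcal I)>0$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:contracting} and~\ref{thm:average}]
Theorem~\ref{thm:average} is immediate from Theorem~\ref{thm:main} and
Proposition~\ref{prop:mixing}. If $\mu$ is contracting and \eqref{eq:criterion}
holds with $C\ge1$, then for every $i$
$$\eps\log\rho(g_i)^{-1}\le|\chi_\mu|<h_\mu\le\log k\le\log\eps^{-1}.$$
So Theorem~\ref{thm:contracting} is the case $R=\eps^{-1/\eps}$ of
Theorem~\ref{thm:average}.
\end{proof}

\subsection{Outline}\label{sec:outline}

Let $\psi_\xi$ be an $L^1$-normalised function whose Fourier transform is supported
in the ball of radius $\delta|\xi|$ about $\xi$, where $\delta$ is a small
constant. We study
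$$\Phi(t)=\sup_{|\xi|\ge2^t}\|\nu*\psi_\xi\|_1 .$$
The norm $\|\nu*\psi_\xi\|_1$ behaves much like $|\hat\nu(\xi)|$. It is convex in
the measure, it transforms exactly under similarities, and it drops by a definite
factor when we average two translates of the measure that are out of phase. Unlike
the Fourier transform, it detects absolute continuity from slow decay: it is enough
that $\sum_t\Phi(t)<\infty$.

Choose $n$ so that $q_n$ typically contracts by about $2^{-w}$. Condition $q_n$ on
a dyadic cube of side $2^{-a}$ and apply it to a small copy of $\nu$ located at a
$\nu$-typical point $x$. Up to a negligible error, the result is the convolution of
the law of $q_n(x)$ with a similar copy of $\nu$. If on average a proportion $P$ of
that law can be split into pairs of points about $2^{-t}$ apart, where
$a<t\le a+w$, then
$$\Phi(a+w)\le(1-c_1P)\,\Phi(a-4w)+\text{(exponentially small in $w$)}.$$
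All the gains are combined by iterating this inequality.

Pairs are supplied by entropy. The entropy of $q_n$, which is about
$wh_\mu/|\chi_\mu|$, lies mostly between the levels $Jw$ and $LJw$, where
$J\asymp h_\mu/|\chi_\mu|$ and $L\asymp\max\{1,S_\mu/h_\mu\}$ is a large integer.
We cut this range into windows of length $w$ and show that their values of $P$ sum
to $\gg J/\log L$. Thus $\Phi$ drops by a factor $\exp(-c'J/\log L)$ whenever its
argument is multiplied by $L$. If $J\gg(\log L)^2$, then $\Phi(t)\ll t^{-2}$.

The geometry of $\nu$ enters only through one additive constant for each window.
The number of windows does not depend on $w$, so these constants are negligible as
$w\to\infty$. This is why no quantitative non-degeneracy is needed.

\subsection{Notation}

From now on logarithms are to base $2$, which affects \eqref{eq:criterion} only
through the value of $C_d$. Until section~\ref{sec:mixing} we fix $\mu$, $c$, $T$
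and $R$ as in Theorem~\ref{thm:main} and write
$$\chi=|\chi_\mu|,\qquad h=h_\mu,\qquad S=4\max\{S_\mu,h_\mu\}.$$
By \eqref{eq:criterion} we have $0<\chi<h$. The notation $X\ll Y$, or $X=O(Y)$,
means that $|X|$ is at most a constant multiple of $Y$, and $X\asymp Y$ means that
$X\ll Y\ll X$. Subscripts show what the constant depends on. Dependence on $\mu$
includes dependence on $d,c,T,R$.

Affine maps of $\R^d$ are identified, through their coefficients, with points of
$\R^\ell$, where $\ell=d^2+d$. For $t\in\Z$, let $\D_t$ be the partition of $\R^d$
or $\R^\ell$ into half-open dyadic cubes of side $2^{-t}$. For a random variable or
law $Y$, the Shannon entropy of the cube of $\D_t$ containing $Y$ is denoted
$H(Y;\D_t)$. If $g$ and $g'$ lie in the same cube of $\D_t$, then
\begin{equation}\label{eq:cube}
\|A(g)-A(g')\|\le d2^{-t}\quad\text{and}\quad|b(g)-b(g')|\le d2^{-t}.
\end{equation}

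\subsection{Organisation}

Section~\ref{sec:prelim} contains two standard facts about $\mu$ and $\nu$. Wave
packets are treated in section~\ref{sec:packets} and entropy in
section~\ref{sec:entropy}. They are combined in section~\ref{sec:decay} to prove
Theorem~\ref{thm:main}. Proposition~\ref{prop:mixing} is proved in
section~\ref{sec:mixing}.

\section{Preliminaries}\label{sec:prelim}

In this section we record moment and large deviation bounds, and show that $\nu$
does not charge affine subspaces.

\subsection{Moments and Large Deviations}

Since $\chi_\mu<0$, there is $s\in(0,1]$ with $\E[\rho(\gamma_1)^s]<1$. We have
$b(q_n)=\sum_{j=1}^nA(q_{j-1})b(\gamma_j)$, and the $s$-th moments of the summands
decay geometrically. Hence $b(q_n)$ converges almost surely, the limit has law
$\nu$, and
\begin{equation}\label{eq:moments}
\sup_n\E[|q_n|^s]<\infty\quad\text{and}\quad\int|x|^s\,d\nu(x)<\infty,
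\end{equation}
where $|q_n|$ is the norm in $\R^\ell$. Hoeffding's inequality \cite{Hoe63},
applied to the independent variables $\log\rho(\gamma_j)\in[-\log R,\log R]$,
states that for $u>0$
\begin{equation}\label{eq:ldp}
\Prob\big[\,|\log\rho(q_n)+\chi n|\ge u\,\big]\le2\exp\left(-\frac{u^2}{2n(\log R)^2}\right).
\end{equation}

\subsection{Affine Subspaces}

\begin{lemma}\label{lem:subspaces}
Every proper affine subspace of $\R^d$ is $\nu$-null.
\end{lemma}

\begin{proof}
Suppose not, and let $j<d$ be the least dimension of an affine subspace of positive
measure. Distinct affine subspaces of dimension $j$ meet in a null set. So those of
maximal measure form a finite non-empty family $\mathcal V$. The identity
$\nu(V)=\int\nu(g^{-1}V)\,d\mu(g)$ shows that each $g\in\supp\mu$ permutes
$\mathcal V$.

Some $g\in\supp\mu$ is a contraction, and a power of it preserves every
$V\in\mathcal V$. Its fixed point therefore lies in
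$W=\bigcap_{V\in\mathcal V}V$. Thus $W$ is a non-empty proper affine subspace that
is invariant under $\supp\mu$, and it is not a single point by assumption. Take
unit vectors $y$ parallel to $W$ and $x$ orthogonal to $W$. Then
$x\cdot U(q_F)y=0$ almost surely, which contradicts well-mixing.
\end{proof}

\section{Wave Packets}\label{sec:packets}

In this section we define $\Phi$, show that its summability implies absolute
continuity, and prove that pairs of points produce cancellation.

\subsection{Definitions}

We write $\hat u(\eta)=\int e^{-i\eta\cdot x}u(x)\,dx$. Fix radial Schwartz
functions $\varphi$ and $\zeta$, depending only on $d$, such that
$\|\varphi\|_1=1$, $\hat\varphi\ge0$, $\hat\varphi(0)>0$, $\hat\varphi$ is
supported in the unit ball, and $\hat\zeta=1$ on the unit ball. Put
$$\beta=\|\nabla\zeta\|_1,\qquad\kappa=R^{-2T-1}\sqrt{c/2},\qquad
\delta=\frac{1-\cos(\kappa/2)}{1+\beta},\qquad c_1=\frac{c\delta}{2}.$$
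Then $0<\delta<1/2$ and $c_1\asymp_d c^2R^{-4T-2}$. For $\xi\in\R^d\setminus\{0\}$
let
$$\psi_\xi(x)=(\delta|\xi|)^d\varphi(\delta|\xi|x)\,e^{i\xi\cdot x},
\qquad\text{so that}\qquad
\hat\psi_\xi(\eta)=\hat\varphi\left(\frac{\eta-\xi}{\delta|\xi|}\right).$$
For a probability measure $\lambda$ on $\R^d$ define
$$N(\lambda;\xi)=\|\lambda*\psi_\xi\|_1,\qquad\text{and set}\qquad
\Phi(t)=\sup_{|\xi|\ge2^t}N(\nu;\xi).$$
If $X$ has law $\lambda$ we also write $N(X;\xi)$. Clearly $N(\lambda;\xi)$ is at
most $1$, convex in $\lambda$ and continuous in $\xi$, and $\Phi$ is
non-increasing.

\begin{lemma}\label{lem:basic}
Let $X$ and $X'$ be random vectors on a common probability space and let $g\in G$.
\begin{enumerate}[label=(\roman*)]
\item $N(g(X);\xi)=N(X;A(g)^T\xi)$.
\item $|N(X;\xi)-N(X';\xi)|\ll_d\E[\min\{1,|\xi|\,|X-X'|\}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\varphi$ is radial,
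$\psi_\xi(g(z)-g(X))=\rho(g)^{-d}\psi_{A(g)^T\xi}(z-X)$. To get (i), take
expectations and integrate the absolute value in $z$, noting that $g$ has Jacobian
$\rho(g)^d$. Part (ii) follows from $\|\psi_\xi\|_1=1$ and
$\|\nabla\psi_\xi\|_1\ll_d|\xi|$.
\end{proof}

\begin{lemma}\label{lem:ac}
If $\sum_{t=0}^\infty\Phi(t)<\infty$, then $\nu$ is absolutely continuous.
\end{lemma}

\begin{proof}
By assumption $u=\int_{|\xi|\ge1}\nu*\psi_\xi\,|\xi|^{-d}d\xi$ converges in $L^1$.
Its Fourier transform is $m\hat\nu$, where
$m(\eta)=\int_{|\xi|\ge1}\hat\psi_\xi(\eta)|\xi|^{-d}d\xi$. The integrand vanishes
unless $\frac23|\eta|\le|\xi|\le2|\eta|$, so for $|\eta|\ge2$ we may drop the
restriction $|\xi|\ge1$. By invariance under orthogonal maps and dilations, $m$ is
then equal to a constant $m_0>0$ on $\{|\eta|\ge2\}$. Hence the finite measure
$\nu-m_0^{-1}u\,dx$ has compactly supported Fourier transform. It therefore equals
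its convolution with a Schwartz function, and so it is absolutely continuous.
\end{proof}

\subsection{A Maximum Principle}

Stationarity, convexity and Lemma~\ref{lem:basic}(i) give, for every $n\ge0$,
\begin{equation}\label{eq:subharmonic}
N(\nu;\xi)\le\E\big[N(\nu;A(q_n)^T\xi)\big].
\end{equation}
As a consequence, $\Phi$ can be estimated on a single annulus.

\begin{lemma}\label{lem:maximum}
If $0<r\le2^t$, then $\Phi(t)\le\sup\{N(\nu;\xi):r/R\le|\xi|\le r\}$.
\end{lemma}

\begin{proof}
Let $|\xi|\ge2^t$ and $\xi_n=A(q_n)^T\xi$, so that
$\xi_{n+1}=A(\gamma_{n+1})^T\xi_n$. By \eqref{eq:subharmonic}, $N(\nu;\xi_n)$ is a
bounded submartingale. The first time $\tau$ with $|\xi_\tau|\le r$ is almost
surely finite because $\chi_\mu<0$, and $|\xi_\tau|\ge r/R$. Optional stopping
gives $N(\nu;\xi)\le\E[N(\nu;\xi_\tau)]$.
\end{proof}

\subsection{Cancellation from Pairs}

\begin{lemma}\label{lem:twopoint}
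Let $\lambda_0$ be a probability measure and $u=\lambda_0*\psi_\eta$. If
$|\eta|\,|v|\le2$ and $|\eta\cdot v|\ge\kappa$, then
$$\tfrac12\|u+u(\cdot-v)\|_1\le(1-\delta)\|u\|_1.$$
\end{lemma}

\begin{proof}
Write $u(x)=e^{i\eta\cdot x}u_0(x)$. The Fourier transform of $u_0$ is supported in
the ball of radius $r=\delta|\eta|$ about $0$. So $u_0=u_0*r^d\zeta(r\,\cdot)$,
which gives Bernstein's inequality $\|\nabla u_0\|_1\le\beta r\|u_0\|_1$. Hence
$\|u_0(\cdot-v)-u_0\|_1\le2\beta\delta\|u\|_1$. Now
$$|u(x)+u(x-v)|\le|1+e^{-i\eta\cdot v}|\,|u_0(x)|+|u_0(x-v)-u_0(x)|,$$
and $|1+e^{-i\eta\cdot v}|\le2\cos(\kappa/2)$ since $\kappa\le|\eta\cdot v|\le2$.
Integrate, and use that $\cos(\kappa/2)+\beta\delta=1-\delta$.
\end{proof}

\begin{definition}\label{def:pair}
Let $\lambda$ be a finitely supported probability measure on $\R^d$ and let
$t\in\Z$. A \textbf{pairing of $\lambda$ at level $t$} is a finite decomposition
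$$\lambda=\lambda'+\sum_im_i\,\frac{\delta_{y_i}+\delta_{y_i'}}2,\qquad
\lambda'\ge0,\quad m_i>0,\quad2^{-t}<|y_i-y_i'|\le2^{1-t}.$$
The \textbf{pair mass} $\pi_t(\lambda)\in[0,1]$ is the largest possible value of
$\sum_im_i$.
\end{definition}

The maximum is attained by compactness, as there are only finitely many pairs of
atoms.

\begin{proposition}\label{prop:cancel}
Let $R^{-T-1}2^t\le|\xi|\le R^{-T}2^t$ and consider the random frequency
$\eta=A(q_F)^T\xi$. Let $\lambda$ and $\lambda_0$ be probability measures on
$\R^d$, with $\lambda$ finitely supported. If $N(\lambda_0;\eta)\le m$ almost
surely, then
$$\E[N(\lambda*\lambda_0;\eta)]\le(1-c_1\pi_t(\lambda))\,m.$$
\end{proposition}

\begin{proof}
Since $F\le T$, we have
\begin{equation}\label{eq:eta}
R^{-2T-1}2^t\le|\eta|\le2^t.
\end{equation}
Take a maximal pairing of $\lambda$ at level $t$ and put $v_i=y_i'-y_i$. Then
$R^{-2T-1}\le|\eta|\,|v_i|\le2$. By convexity, translation invariance and
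Lemma~\ref{lem:twopoint},
$$N(\lambda*\lambda_0;\eta)\le
\Big(1-\delta\sum_im_i1_{\{|\eta\cdot v_i|\ge\kappa\}}\Big)\,m.$$
The variable $(\eta\cdot v_i)^2/(|\eta|\,|v_i|)^2$ takes values in $[0,1]$, and by
well-mixing its mean is at least $c$. So it is at least $c/2$ with probability at
least $c/2$, and in that case $|\eta\cdot v_i|\ge\kappa$. Taking expectations
proves the claim.
\end{proof}

\section{Entropy Gap and Pair Mass}\label{sec:entropy}

The aim of this section is to find pairs. We show that entropy between two levels
forces pair mass, first on $\R^d$ and then on $G$. We then locate the entropy of
$q_n$.

\subsection{From Entropy to Pairs on $\R^d$}

\begin{lemma}\label{lem:pairs}
Let $a<a'$ be integers and let $K\ge1$. If $\lambda$ is a probability measure on a
finite subset of $\R^d$ of diameter at most $2^{-a}$, then
$$H(\lambda;\D_{a'})\ll_d1+\sum_{t=a+1}^{a'}\big(K\pi_t(\lambda)+2^{-K}\big).$$
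\end{lemma}

\begin{proof}
For each $t\in(a,a']$ fix a maximal pairing at level $t$, with remainder
$\lambda'_t$. By maximality, no two atoms of $\lambda'_t$ are at a distance in
$(2^{-t},2^{1-t}]$. Therefore $|y-y'|\le2^{-t}$ is an equivalence relation on these
atoms. We call its classes the clusters of level $t$. Each has diameter at most
$2^{-t}$, and points of different clusters are more than $2^{1-t}$ apart.

Let $Y$ have law $\lambda$. Enlarging the probability space, choose variables
$B_t\in\{0,1\}$ with $\Prob[Y=y,\,B_t=0]=\lambda_t'(\{y\})$ for all $y$. Then
$\Prob[B_t=1]=\pi_t(\lambda)$. Define a random set by
$$Z_t=\begin{cases}
\text{the cluster of level $t$ containing $Y$}&\text{if }B_t=0,\\
\text{the cube of $\D_{t+d}$ containing $Y$}&\text{if }B_t=1,
\end{cases}$$
and put $Z_a=\supp\lambda$. In all cases $Z_t$ contains $Y$ and has diameter at most
$2^{-t}$. So $Z_{t-1}$ meets at most one cluster of level $t$ and $O_d(1)$ cubes of
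$\D_{t+d}$. It follows that
$$H(Z_t\mid Z_{t-1})\le H(B_t)+H(Z_t\mid Z_{t-1},B_t)\le H(B_t)+O_d(\pi_t(\lambda)).$$
Gibbs' inequality, with weights proportional to $1$ and $2^{-K}$, gives
$$H(B_t)\le K\pi_t(\lambda)+\log(1+2^{-K})\le K\pi_t(\lambda)+2^{1-K}.$$
Finally, $Z_{a'}$ meets $O_d(1)$ cubes of $\D_{a'}$ and $Z_a$ is constant, so
\[H(\lambda;\D_{a'})\le O_d(1)+H(Z_{a'})\le
O_d(1)+\sum_{t=a+1}^{a'}H(Z_t\mid Z_{t-1}).\qedhere\]
\end{proof}

\subsection{From Entropy on $G$ to Pairs}

\begin{lemma}\label{lem:points}
For every finitely valued random element $g$ of $G$ and every $t\in\Z$,
$$H(g;\D_t)\le2(d+1)\int H(g(x);\D_t)\,d\nu(x)+O_\mu(1).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:subspaces}, $\nu^{d+1}$-almost every tuple $(x_0,\dots,x_d)$ is
affinely independent. So there are $\Lambda=\Lambda(\mu)$ and a set $\Omega$ of
tuples with $\nu^{d+1}(\Omega)\ge1/2$ such that $|f|\le\Lambda\max_i|f(x_i)|$ for
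all tuples in $\Omega$ and all affine maps $f\in\R^\ell$. For such a tuple, the
cubes of $\D_t$ containing $g(x_0),\dots,g(x_d)$ determine $g$ to within
$\Lambda\sqrt d\,2^{-t}$. Hence
$$H(g;\D_t)\le\sum_{i=0}^dH(g(x_i);\D_t)+O_\mu(1).$$
Integrate over $\Omega$ and use that entropy is non-negative.
\end{proof}

Fix $n\geq 1$ and $a\in\Z$. For $x\in\R^d$ and a cube $Q\in\D_a$ with
$\Prob[q_n\in Q]>0$, let $\lambda_{Q,x}$ be the law of $q_n(x)$ given that
$q_n\in Q$. Define
$$P_n(a,t)=\sum_Q\Prob[q_n\in Q]\int\pi_t(\lambda_{Q,x})\,d\nu(x).$$
The integrand is Borel, because it depends only on which of the finitely many
distances $|g(x)-g'(x)|$, with $g,g'\in\supp\mu^{*n}$, lie in $(2^{-t},2^{1-t}]$.

\begin{proposition}\label{prop:window}
There is $C_1=C_1(d)\ge1$ such that for all integers $n,w\ge1$ and $a$, and all
$K\ge1$,
$$H(q_n;\D_{a+w})-H(q_n;\D_a)\le
C_1w\Big(K\max_{a<t\le a+w}P_n(a,t)+2^{-K}\Big)+O_\mu(K).$$
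\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:points} to $q_n$ conditioned on each $Q\in\D_a$. This bounds
the left hand side by
$$2(d+1)\sum_Q\Prob[q_n\in Q]\int H(\lambda_{Q,x};\D_{a+w})\,d\nu(x)+O_\mu(1).$$
By \eqref{eq:cube}, the support of $\lambda_{Q,x}$ has diameter at most
$2^{j(x)-a}$, where $j(x)=\lceil\log(d(1+|x|))\rceil$. Apply Lemma~\ref{lem:pairs}
between the levels $a-j(x)$ and $a+w$, using $\pi_t\le1$ for $t\le a$. We get
$$H(\lambda_{Q,x};\D_{a+w})\ll_dK(1+j(x))+
\sum_{t=a+1}^{a+w}\big(K\pi_t(\lambda_{Q,x})+2^{-K}\big).$$
As $\int j\,d\nu<\infty$ by \eqref{eq:moments}, averaging over $Q$ and $x$ completes
the proof.
\end{proof}

\subsection{Entropy Gap}

\begin{lemma}\label{lem:gap}
The following bounds hold.
\begin{enumerate}[label=(\roman*)]
\item $H(q_n;\D_a)\le\ell a+O_\mu(1)$ for all $n$ and all $a\ge0$.
\item $H(q_n;\D_a)\ge hn-o(n)$ as $n\to\infty$, uniformly in $a\ge Sn$.
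\end{enumerate}
\end{lemma}

\begin{proof}
Gibbs' inequality, with weights proportional to $(1+|z|)^{-\ell-1}$ on $\Z^\ell$,
gives $H(q_n;\D_0)\ll_d1+\E[\log(1+|q_n|)]$. This is $O_\mu(1)$ by
\eqref{eq:moments}. Each cube of $\D_0$ contains $2^{\ell a}$ cubes of $\D_a$, so (i)
follows.

For (ii), let $g,g'\in\supp\mu^{*n}$ lie in the same cube of $\D_a$, and suppose
that $\rho(g),\rho(g')\ge2^{-2\chi n}$. By \eqref{eq:cube},
$d(g,g')\ll_d2^{(2\chi-S)n}$. Since $S-2\chi>S_\mu$, this forces $g=g'$ once $n$ is
large. So on the event $E=\{\rho(q_n)\ge2^{-2\chi n}\}$ the cube containing $q_n$
determines $q_n$, and
$$H(q_n)\le H(q_n;\D_a)+1+\Prob[E^c]\,n\log|\supp\mu|.$$
By \eqref{eq:ldp} we have $\Prob[E^c]\to0$, and (ii) follows.
\end{proof}

\section{Decay Across Scales}\label{sec:decay}

In this section we show that pair mass in a window of scales makes $\Phi$ decrease
across that window, and we deduce Theorem~\ref{thm:main}. Throughout, $w$ is a
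large integer and
$$n=\lceil w/\chi\rceil.$$

\subsection{The Recursive Inequality}

\begin{proposition}\label{prop:recursion}
There is $\sigma=\sigma(\mu)>0$ such that, if $w$ is large enough in terms of $\mu$,
then for all integers $a<t\le a+w$,
$$\Phi(a+w)\le(1-c_1P_n(a,t))\,\Phi(a-4w)+2^{-\sigma w}.$$
\end{proposition}

\begin{proof}
Let $g\sim\mu^{*n}$, $f\sim\mu^{*2n}$ and $y,y'\sim\nu$ be independent. Then
$x=f(y')$ has law $\nu$ and is independent of $g$. Moreover
$$X=g(f(y))=g(x)+A(g)A(f)(y-y')$$
has law $\nu$. Let $Q$ be the cube of $\D_a$ containing $g$. Let $g_Q$ be an element
of $Q\cap\supp\mu^{*n}$ with the largest value of $\rho$, chosen as a function of
$Q$. We compare $X$ with
$$X'=g(x)+A_*(y-y'),\qquad\text{where }A_*=A(g_Q)A(f).$$
Consider the event
$$E=\big\{\rho(f)\le2^{-3w/2}\ \text{ and }\ \rho(g_Q)\rho(f)\ge R^{2T+1}2^{-4w}\big\},$$
which depends only on $Q$ and $f$. We have $\rho(g_Q)\ge\rho(g)$, and the means of
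$\log\rho(g)$ and $\log\rho(f)$ are $-w+O_\mu(1)$ and $-2w+O_\mu(1)$. So by
\eqref{eq:ldp}, $\Prob[E^c]$ is exponentially small in $w$, uniformly in $a$.

By \eqref{eq:cube}, $|X-X'|\le d2^{-a}\rho(f)|y-y'|$. For $0<|\eta|\le2^{a+w}$,
Lemma~\ref{lem:basic}(ii) and the inequality $\min\{1,z\}\le z^s$ give
\begin{equation}\label{eq:linearise}
|N(\nu;\eta)-N(X';\eta)|\ll_d\Prob[E^c]+2^{-sw/2}\,\E[|y-y'|^s].
\end{equation}
By \eqref{eq:moments} this is exponentially small in $w$ as well. Below, $e(w)$
denotes a quantity that is exponentially small in $w$, uniformly in $a$, $t$ and the
frequency.

Given $(Q,f,y')$, the variables $g(x)$ and $A_*(y-y')$ are independent. So the
conditional law of $X'$ is $\lambda_{Q,x}*\nu_*$, where $\nu_*$ is the image of $\nu$
under the similarity $z\mapsto A_*(z-y')$.

Now fix $\xi$ with $R^{-T-1}2^t\le|\xi|\le R^{-T}2^t$. Let $\eta=A(q_F)^T\xi$, with
$q_F$ independent of everything above. By \eqref{eq:eta} we have $|\eta|\le2^{a+w}$.
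Applying \eqref{eq:subharmonic}, then \eqref{eq:linearise}, then convexity, we obtain
$$N(\nu;\xi)\le\E[N(\nu;\eta)]\le\E[N(\lambda_{Q,x}*\nu_*;\eta)]+e(w).$$
On $E$ we have $|A_*^T\eta|\ge2^{t-4w}\geq 2^{a-4w}$ by \eqref{eq:eta}, and so
$$N(\nu_*;\eta)=N(\nu;A_*^T\eta)\le\Phi(a-4w).$$
On $E$ we apply Proposition~\ref{prop:cancel} conditionally on $(Q,f,y')$, and on
$E^c$ we use $N\le1$. This gives
$$N(\nu;\xi)\le\E[1-c_1\pi_t(\lambda_{Q,x})]\,\Phi(a-4w)+\Prob[E^c]+e(w).$$
The expectation equals $1-c_1P_n(a,t)$. The claim now follows from
Lemma~\ref{lem:maximum} with $r=R^{-T}2^t\le2^{a+w}$.
\end{proof}

\subsection{Conclusion of Proof of Theorem~\ref{thm:main}}

Put
$$J=\left\lfloor\frac{h}{8\ell\chi}\right\rfloor,\qquad
L=\left\lceil\frac{32\ell S}{h}\right\rceil,\qquad K=\log(4C_1L).$$
None of these depends on $w$. Taking $C_d\ge32\ell$, we have $J\ge4$ and
$J\ge h/(16\ell\chi)$. Thus $LJ\ge2S/\chi$, so $LJw\ge Sn$ for large $w$. Also
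$hn\ge8\ell Jw$. By Lemma~\ref{lem:gap}, for large $w$,
$$H(q_n;\D_{LJw})-H(q_n;\D_{2Jw})\ge8\ell Jw-2\ell Jw-o(w)\ge Jw.$$

For $2J\le j<LJ$ let $P_j=\max\{P_n(jw,t):jw<t\le(j+1)w\}$. Summing
Proposition~\ref{prop:window} over $a=jw$ and dividing by $w$ gives
$$J\le C_1K\sum_jP_j+C_1LJ2^{-K}+O_\mu(w^{-1}).$$
The middle term is $J/4$, so $\sum_jP_j\ge J/(2C_1K)$ for large $w$. Hence there is a
residue class modulo $5$ over which the $P_j$ sum to at least $J/(10C_1K)$. By
Proposition~\ref{prop:recursion},
$$\Phi((j+1)w)\le e^{-c_1P_j}\,\Phi((j-4)w)+2^{-\sigma w},$$
and as $j$ runs through the residue class these inequalities chain together. Since
$\Phi$ is non-increasing and $2J-4\ge J$, we conclude that for all large $w$
\begin{equation}\label{eq:final}
\Phi(LJw)\le\exp\left(-\frac{c_1J}{10C_1K}\right)\Phi(Jw)+LJ2^{-\sigma w}.
\end{equation}

We have $J\gg_dh/\chi$ and $c_1\gg_dc^2R^{-4T-2}$, while $K$ and $\log L$ are both
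$\ll_d\max\{1,\log(S_\mu/h_\mu)\}$. So if $C_d$ is large enough,
\eqref{eq:criterion} makes the exponential factor in \eqref{eq:final} at most
$L^{-2}$. With $w=L^i$ we get, for all large $i$,
$$L^{2(i+1)}\Phi(JL^{i+1})\le L^{2i}\Phi(JL^i)+L^{2i+3}J\,2^{-\sigma L^i}.$$
The last term is summable in $i$, so $L^{2i}\Phi(JL^i)$ is bounded. By monotonicity
$\Phi(t)\ll_\mu t^{-2}$ for $t\ge1$, and Lemma~\ref{lem:ac} shows that $\nu$ is
absolutely continuous. \qed

\begin{remark}
Let $U(\mu)$ be the image of $\mu$ in $O(d)$. Theorem~\ref{thm:main} also holds with
$h_\mu$ and $S_\mu$ replaced by the entropy $h_{U(\mu)}$ and the splitting rate
$S_{U(\mu)}$, the latter taken in the operator norm. This contains
\cite[Theorem 2.5]{KK24}. Indeed, the definitions of $h$ and $S$ are used only in
Lemma~\ref{lem:gap}(ii). Its proof now shows that on $E$ the cube containing $q_n$
determines $U(q_n)$, which gives the same bound.
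\end{remark}

\section{Well-Mixing}\label{sec:mixing}

It remains to prove Proposition~\ref{prop:mixing}, which follows from compactness.

\begin{proof}[Proof of Proposition~\ref{prop:mixing}]
Let $(U_1,\dots,U_k)\in\mathcal I$ and let $x,y$ be unit vectors. Let $V_j$ be the
span of the vectors $U_{i_1}\cdots U_{i_m}y$ with $0\le m\le j$. If $V_{j+1}=V_j$,
then $V_j$ is invariant under every $U_i$ and so equals $\R^d$. As $\dim V_0=1$, it
follows that $V_{d-1}=\R^d$. Therefore the continuous function
$$\sum_{m=0}^{d-1}\ \sum_{i_1,\dots,i_m}|x\cdot U_{i_1}\cdots U_{i_m}y|^2$$
is positive on the compact set
$\mathcal I\times\mathbb S^{d-1}\times\mathbb S^{d-1}$. Let $c_0>0$ be its minimum.
For $T=d-1$, each word in the sum occurs as $q_F$ with probability at least
$\eps^{d-1}/d$. So $\mu$ is $(c_0\eps^{d-1}/d,\,d-1)$-well-mixing.
\end{proof}

\begin{remark}
The spectral gap version \cite[Theorem 1.6]{KK24} follows in the same way. Suppose
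that the closed group $\Gamma$ generated by $\supp U(\mu)$ is irreducible, and that
convolution with $U(\mu)$ has norm at most $1-\eps$ on the space $L^2_0(\Gamma)$ of
functions of mean zero. The action of $\Gamma$ by conjugation on traceless symmetric
matrices has no non-zero fixed vector, so by the Peter--Weyl theorem its irreducible
components occur in $L^2_0(\Gamma)$. Hence averaging this action over $U(\mu)$
contracts the Hilbert--Schmidt norm by a factor of $1-\eps$. Applied to
$yy^T-d^{-1}I$, this gives $\E[|x\cdot U(q_n)y|^2]\ge d^{-1}-(1-\eps)^n$. Thus $\mu$
is $(\frac1{2d},\lceil2d/\eps\rceil)$-well-mixing, and the constant in
Theorem~\ref{thm:contracting} can be taken to depend only on $d$ and $\eps$.
\end{remark}

\end{document}
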